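\documentclass[a4paper, 11pt, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\HG}{\mathcal{H}_{\Gamma}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of single point uniqueness]{A short proof of uniqueness
for semilinear elliptic PDE with single point measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salo and Tzou proved that the potential in the equation $\Delta u + q u^m = 0$
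is determined by integrating the Neumann data against one nonzero measure, for
small Dirichlet data supported in any given open part of the boundary. We give
a short self-contained proof in all dimensions $n \geq 2$. The main step is a
real variable solution of the linearized local Calder\'on problem in $L^1$,
obtained by differentiating a Green function with respect to its pole. No
Runge approximation, Kelvin transform, exponential solutions or complex
analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

This note gives a short proof of the main theorem of Salo and Tzou
\cite{ST23}, according to which the potential in a semilinear elliptic
equation can be recovered by observing the Dirichlet-to-Neumann map (DN map)
at one boundary point. We also prove the density theorem on which their result
depends, so that only textbook facts are taken for granted.

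The theorem comes from the method of higher order linearization, which
originated for wave equations in \cite{KLU18} and was carried over to elliptic
equations in \cite{FO20, LLLS21a}. The works \cite{KU20, LLLS21b} obtained
uniqueness with data on arbitrary open subsets of the boundary, and
\cite{LLST22} treated noninteger powers. The observation set was reduced to a
point in \cite{ST23}, and \cite{Nu22} extended this to certain unbounded
potentials.

Throughout, $\Omega \subset \R^n$ with $n \geq 2$ is a bounded connected open
set with $C^\infty$ boundary, $m \geq 2$ is an integer, and $0 < \alpha < 1$.
For $q \in C^\alpha(\ol{\Omega})$ we study the problem
\begin{equation}\label{eq_main}
\left\{ \begin{array}{rl}
\Delta u + q(x) u^m = 0 & \text{ in } \Omega, \\[3pt]
u = h & \text{ on } \p\Omega.
\end{array} \right.
\end{equation}
When $\norm{h}_{C^{2,\alpha}(\p\Omega)}$ is small, \eqref{eq_main} has exactly
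one small solution $u_h \in C^{2,\alpha}(\ol{\Omega})$, as we recall in
Section \ref{sec_main}. The DN map is
\[
\Lambda_q(h) = \p_\nu u_h|_{\p\Omega},
\]
where $\nu$ is the outer unit normal. As in \cite{ST23}, measures are finite
Borel measures, possibly signed or complex. The following is
\cite[Theorem 1.1]{ST23}.

\begin{thm}\label{thm_main}
Let $\Gamma \subset \p\Omega$ be open and nonempty, let $\mu$ be a nonzero
measure on $\p\Omega$, and let $q_1, q_2 \in C^\alpha(\ol{\Omega})$. Assume
that
\begin{equation}\label{eq_data}
\int_{\p\Omega} \Lambda_{q_1}(h) \,d\mu
= \int_{\p\Omega} \Lambda_{q_2}(h) \,d\mu
\end{equation}
for all sufficiently small $h \in C^{2,\alpha}(\p\Omega)$ with
$\supp(h) \subset \Gamma$. Then $q_1 = q_2$ in $\Omega$. In particular, it
suffices that $\Lambda_{q_1}(h)(x_0) = \Lambda_{q_2}(h)(x_0)$ for all such $h$
at one fixed point $x_0 \in \p\Omega$.
\end{thm}

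Write $\HG$ for the space of real valued harmonic functions
$v \in C^\infty(\ol{\Omega})$ with $\supp(v|_{\p\Omega}) \subset \Gamma$.
Linearization reduces Theorem \ref{thm_main} to the next statement, where most
of the difficulty lies. It is due to \cite{DKSU09} for bounded $f$ and to
\cite[Section 4]{CGU23} for integrable $f$.

\begin{thm}\label{thm_density}
Let $\Gamma \subset \p\Omega$ be open and nonempty. If $f \in L^1(\Omega)$ and
\[
\int_\Omega f v_1 v_2 \,dx = 0 \qquad \text{for all } v_1, v_2 \in \HG,
\]
then $f = 0$ almost everywhere.
\end{thm}

The proofs in \cite{DKSU09, CGU23} and \cite[Appendix A]{ST23} have three
stages. A Kelvin transform makes the domain convex at a point of $\Gamma$.
Complex exponential solutions, the Segal--Bargmann transform and a variant of
Kashiwara's watermelon argument then show that $f$ vanishes near this point.
Finally, a Runge approximation theorem transfers the hypothesis to smaller
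domains so that the local result can be repeated. For $f \in L^1$ this
approximation must be uniform, which takes additional work.

The simplest earlier proof that we know is the recent one of Feizmohammadi and
Krupchyk \cite[Sections 2.1--2.3 and 2.7]{FK26}, written for $n \geq 3$. They
shorten the second stage by fixing a Fourier frequency and applying the
Phragm\'en--Lindel\"of principle to a Laplace transform (see also
\cite[Section 2]{SU16}). The Kelvin transform, the exponential solutions and
the Runge approximation remain. Density theorems for more general equations
are proved by longer arguments in \cite{BLU26, CFKU26, FK26}.

Our proof replaces the three stages by one estimate. Let $G$ be the Green
function of a domain $D$ obtained by enlarging $\Omega$ across $\Gamma$. If
the pole $a$ can be reached in $D$ from the added part without crossing
$\supp(f)$, unique continuation gives
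\[
\int_\Omega f(x) \abs{\nabla_a^j G(x,a)}^2 \,dx = 0, \qquad j \geq 1.
\]
The length of the $j$th derivative of the fundamental solution is exactly a
constant times a power of $\abs{x-a}$, and the maximum principle bounds the
derivative of the regular part of $G$ with the same constant. Thus the
constant cancels. With $r = \dist(a, \supp(f))$ and $R = \dist(a, \p D)$, the
result for $r < R$ is
\begin{equation}\label{eq_key}
\left| \int_\Omega \frac{f(x)}{\abs{x-a}^{2N}} \,dx \right|
\leq \frac{3 \norm{f}_{L^1}}{(rR)^N}, \qquad N = n, n+1, \ldots.
\end{equation}
An elementary lemma turns this into $f = 0$ in $B(a, \sqrt{rR})$, which is
impossible since $\sqrt{rR} > r$. The argument is the same in every dimension,
and it makes no distinction between bounded and integrable $f$.

Several ingredients are borrowed. The reduction in Section \ref{sec_main} is
that of \cite{ST23}, shortened by a standard duality argument and by using one
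small parameter. The enlarged domain and the unique continuation in the two
poles come from \cite[Section 2]{DKSU09}, where the technique is attributed to
unpublished work of Alessandrini, Isozaki and Uhlmann. Treating the boundary
correction as an exponentially small error is also an idea of \cite{DKSU09},
and the maximum principle is used for this purpose in \cite{ST23, FK26}.
Solutions with poles of high order were used for boundary determination in
\cite{Al90}. Lemma \ref{lem_moments} combines two classical devices, which are
credited there. What is new, to our knowledge, is the estimate \eqref{eq_key}
and the resulting proof of Theorem \ref{thm_density}. The separate result on
Riemannian manifolds in \cite{ST23} is not considered here.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We first express the measurement as an integral over $\Omega$. For
$n < p < \infty$, the $W^{2,p}$ estimate for the Dirichlet problem and the
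Sobolev embedding \cite[Lemma 9.17 and Theorem 7.26]{GT01} give
\begin{equation}\label{eq_elliptic}
\norm{w}_{C^1(\ol{\Omega})} \leq C \norm{\Delta w}_{L^p(\Omega)}
\qquad \text{for } w \in C^2(\ol{\Omega}) \text{ with } w|_{\p\Omega} = 0.
\end{equation}

\begin{lem}\label{lem_measure}
For any nonzero measure $\mu$ on $\p\Omega$ there is a harmonic function
$\Psi \in L^1(\Omega)$, not identically zero, such that
\begin{equation}\label{eq_psi}
\int_{\p\Omega} \p_\nu w \,d\mu = \int_\Omega \Psi \Delta w \,dx
\end{equation}
whenever $w \in C^2(\ol{\Omega})$ and $w|_{\p\Omega} = 0$.
\end{lem}

\begin{proof}
By \eqref{eq_elliptic}, the map
$\Delta w \mapsto \int_{\p\Omega} \p_\nu w \,d\mu$ is a well defined bounded
functional on a subspace of $L^p(\Omega)$. By the Hahn--Banach theorem it is
represented by some $\Psi \in L^{p/(p-1)}(\Omega) \subset L^1(\Omega)$, which
is \eqref{eq_psi}. Taking $w \in C_c^\infty(\Omega)$ and using Weyl's lemma,
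we see that $\Psi$ is harmonic. Every smooth function on $\p\Omega$ is the
normal derivative of an admissible $w$, so $\Psi \equiv 0$ would force
$\mu = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The map $u \mapsto (\Delta u + q u^m, u|_{\p\Omega})$ is smooth from
$C^{2,\alpha}(\ol{\Omega})$ to
$C^\alpha(\ol{\Omega}) \times C^{2,\alpha}(\p\Omega)$. Its derivative at $0$
is $u \mapsto (\Delta u, u|_{\p\Omega})$, which is an isomorphism
\cite[Theorem 6.14]{GT01}. The inverse function theorem therefore provides the
unique small solution $u_h$ of \eqref{eq_main}, and shows that the derivative
of $h \mapsto u_h$ at $0$ is harmonic extension.

Let $v \in \HG$. For small $\eps > 0$ let $u_{i,\eps}$ be the small solution
with potential $q_i$ and Dirichlet data $\eps v|_{\p\Omega}$, so that
$u_{i,\eps}/\eps \to v$ uniformly as $\eps \to 0$. Using \eqref{eq_data}, and
\eqref{eq_psi} with $w = u_{2,\eps} - u_{1,\eps}$, we get
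\[
\int_\Omega (q_1 u_{1,\eps}^m - q_2 u_{2,\eps}^m) \Psi \,dx = 0.
\]
After division by $\eps^m$, the limit $\eps \to 0$ gives
\begin{equation}\label{eq_power}
\int_\Omega (q_1 - q_2) \Psi v^m \,dx = 0, \qquad v \in \HG.
\end{equation}

Fix $v_0 \in \HG$ whose boundary values are nonnegative and not identically
zero. Then $v_0 > 0$ in $\Omega$ by the strong maximum principle. Given
$v_1, v_2 \in \HG$, insert $v = v_0 + s v_1 + t v_2$ in \eqref{eq_power}. The
coefficient of $st$ must vanish, that is,
\[
m(m-1) \int_\Omega (q_1 - q_2) \Psi v_0^{m-2} \, v_1 v_2 \,dx = 0.
\]
By Theorem \ref{thm_density}, which is proved in the next section, the
integrable function $(q_1 - q_2) \Psi v_0^{m-2}$ is zero. As $\Omega$ is
connected and $\Psi \not\equiv 0$ is real analytic, the open set
$\{\Psi \neq 0\}$ is dense in $\Omega$. Hence $q_1 = q_2$ by continuity. The
last assertion of the theorem is the case $\mu = \delta_{x_0}$.
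\end{proof}

\section{Proof of Theorem \ref{thm_density}}\label{sec_density}

We start with the lemma that converts \eqref{eq_key} into information on the
support. The first half of its proof is Phragm\'en's argument \cite{Ph04},
familiar from the theorem on bounded moments (see \cite[Section VI.5]{Yo80}).
The second half differentiates with respect to the centre of a ball, as in the
proof of Helgason's support theorem \cite[Chapter I, \S 2]{He99}.

\begin{lem}\label{lem_moments}
Let $f \in L^1(\R^n)$ vanish in an open neighbourhood $V$ of a point $a_0$.
Suppose that for some $C, T > 0$ one has
\[
\left| \int_{\R^n} \frac{f(x)}{\abs{x-a}^{2N}} \,dx \right|
\leq \frac{C}{T^{2N}}
\]
for all $a \in V$ and all integers $N \geq n$. Then $f = 0$ a.e.\ in
$B(a_0,T)$.
\end{lem}

\begin{proof}
We may take $a_0 = 0$. Let $a \in V$ and $0 < t < T$. Since $\abs{x-a}^{-1}$
is bounded on $\supp(f)$, we can integrate the exponential series term by term
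to obtain
\[
\left| \int f(x) \Big( 1 - e^{-(t/\abs{x-a})^{2N}} \Big) \,dx \right|
\leq C \sum_{l=1}^\infty \frac{(t/T)^{2Nl}}{l!} \leq 2C (t/T)^{2N}.
\]
The factor multiplying $f$ lies in $[0,1]$, and as $N \to \infty$ it tends
a.e.\ to the indicator function of $B(a,t)$. By dominated convergence,
\[
\int_{B(a,t)} f \,dx = 0, \qquad a \in V, \quad 0 < t < T.
\]
Multiply by $2kt(\rho^2 - t^2)^{k-1}$, where $k \geq 1$ and $0 < \rho < T$,
and integrate over $0 < t < \rho$. With $s_+ = \max(s,0)$, Fubini's theorem
gives
\[
\int f(x) (\rho^2 - \abs{x-a}^2)_+^k \,dx = 0.
\]

Now fix $0 < \tau < T$ and choose $\rho^2 = \tau^2 + \abs{a}^2$. For all $a$
near $0$ we get
\[
\int f(x) (\tau^2 - \abs{x}^2 + 2 a \cdot x)_+^k \,dx = 0.
\]
Given a multi-index $\beta$, take $k = \abs{\beta} + 1$. The function $s_+^k$
is $C^{k-1}$, so we may apply $\p_a^\beta$ under the integral at $a = 0$. This
yields
\[
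\int f(x) (\tau^2 - \abs{x}^2)_+ \, x^\beta \,dx = 0.
\]
Thus the compactly supported integrable function
$f(x)(\tau^2 - \abs{x}^2)_+$ is orthogonal to all polynomials, and it vanishes
a.e.\ by the Weierstrass approximation theorem. Since $\tau < T$ was
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_density}]
Extend $f$ by zero to $\R^n$ and let $K \subset \ol{\Omega}$ be its essential
support. We argue by contradiction and assume that $f \neq 0$, so that $K$
meets $\Omega$.

\medskip
\noindent\emph{Step 1: unique continuation in the poles.}
Near a point of $\Gamma$, write $\Omega$ as the region below a smooth graph,
and raise the graph by a small nonnegative bump function with small support.
This produces a bounded connected open set $D \supset \Omega$ with smooth
boundary such that $D \setminus \ol{\Omega}$ contains a ball $B$, and the
closure of $\p\Omega \setminus \p D$ lies in $\Gamma$. Let $W$ be the
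component of $D \setminus K$ that contains $B$.

Let $\Phi$ be the usual fundamental solution of $-\Delta$, a multiple of
$\abs{x}^{2-n}$ if $n \geq 3$ and of $\log\abs{x}$ if $n = 2$. The Green
function of $D$ is
\[
G(x,a) = \Phi(x-a) - H(x,a),
\]
where $H(\,\cdot\,,a)$ is harmonic in $D$ and equals $\Phi(\,\cdot - a)$ on
$\p D$. Derivatives in $a$ commute with harmonic extension, so $H$ is smooth
on $\ol{D} \times D$ and harmonic in $a$ as well. Consequently
\[
F(a,b) = \int_K f(x) G(x,a) G(x,b) \,dx, \qquad a, b \in W,
\]
may be differentiated under the integral and is harmonic in each variable. For
$a \in B$ we have $G(\,\cdot\,,a)|_{\ol{\Omega}} \in \HG$, and hence $F = 0$
on $B \times B$ by hypothesis. Since $W$ is connected, unique continuation
first in $a$ and then in $b$ shows that $F = 0$ on $W \times W$. Applying
$(\nabla_a \cdot \nabla_b)^j$ and setting $b = a$, we find that
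\begin{equation}\label{eq_square}
\int_K f(x) \abs{\nabla_a^j G(x,a)}^2 \,dx = 0,
\qquad a \in W, \quad j \geq 1.
\end{equation}
Here $\nabla^j u$ is the vector of all $n^j$ derivatives
$\p_{i_1} \cdots \p_{i_j} u$, and $\abs{\,\cdot\,}$ is its Euclidean length.

\medskip
\noindent\emph{Step 2: the estimate \eqref{eq_key}.}
Put $r(a) = \dist(a,K)$ and $R(a) = \dist(a,\p D)$. Fix $a \in W$ such that
$r = r(a)$ is less than $R = R(a)$. Given an integer $N \geq n$, let
$j = N - n + 2$. The function $\abs{\nabla^j \Phi}$ is homogeneous of degree
$-N$. It is also radial, because $\Phi$ is radial and rotations act
isometrically on tensors. Therefore
\[
\abs{\nabla^j \Phi(x)} = c_j \abs{x}^{-N},
\]
where $c_j > 0$ since $\Phi$ is not a polynomial. Define
\[
X(x) = c_j^{-1} \nabla_a^j [\Phi(x-a)], \qquad
Y(x) = c_j^{-1} \nabla_a^j H(x,a).
\]
Then $\abs{X(x)} = \abs{x-a}^{-N}$, which is at most $r^{-N}$ on $K$ and at
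most $R^{-N}$ on $\p D$. The components of $Y$ are harmonic in $D$, and
$Y = X$ on $\p D$. The maximum principle for the subharmonic function
$\abs{Y}^2$ gives $\abs{Y} \leq R^{-N}$ on $\ol{D}$. Hence, on $K$,
\[
\big| \abs{X}^2 - \abs{X-Y}^2 \big|
\leq 2 \abs{X} \abs{Y} + \abs{Y}^2 \leq 3 (rR)^{-N}.
\]
By \eqref{eq_square} we have $\int_K f \abs{X-Y}^2 \,dx = 0$, and
\eqref{eq_key} follows.

\medskip
\noindent\emph{Step 3: conclusion.}
The set $W$ is a nonempty open subset of the connected set $D$, and $W \neq D$
because $K$ meets $D$. So $W$ has a boundary point $z \in D$, and $z \in K$
because $W$ is a component of the open set $D \setminus K$. A point
$a_0 \in W$ close enough to $z$ then satisfies $0 < r(a_0) < R(a_0)$, and we
can choose $T$ with
\[
r(a_0) < T < \sqrt{r(a_0) R(a_0)}.
\]
By continuity, $r(a) < R(a)$ and $r(a) R(a) > T^2$ for all $a$ in an open
neighbourhood $V \subset W$ of $a_0$. By Step 2, Lemma \ref{lem_moments}
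applies with $C = 3 \norm{f}_{L^1}$. Thus $f = 0$ a.e.\ in $B(a_0,T)$, which
contradicts $\dist(a_0,K) < T$.
\end{proof}

\begin{rmk}
Runge approximation is needed in the earlier proofs because their local result
takes as its hypothesis orthogonality to all admissible products on a smaller
domain. The proof above only tests $f$ against derivatives of $G$ with respect
to the pole. For these functions unique continuation already gives exact
orthogonality, however close the pole is to $\supp(f)$, and there is nothing
to approximate.
\end{rmk}

\end{document}
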